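\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,enumerate}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{Q}{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\hpol}{h_{\mathrm{pol}}}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\Nzero}{\mathbb N_0}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Orb}{Orb}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Polynomial Entropy on Graphs and Peano Continua}
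\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the polynomial entropy of a continuous map of a finite graph is an integer or infinite, and we compute it by one-way horseshoes. This extends the rigidity theorem of Roth, Roth and Snoha for interval maps. Their horseshoes suffice on trees, but on every other graph the sets of a horseshoe must be allowed to touch. We then find all values of polynomial entropy on every nondegenerate Peano continuum. They form the set $\Nzero\cup\{\infty\}$ on graphs, $\{0\}\cup[1,\infty]$ on the other completely regular continua, and $[0,\infty]$ in all remaining cases. In particular, one dendrite carries maps of every polynomial entropy. As an application, the lap numbers of a piecewise monotone interval map of finite polynomial entropy $\ell$ are $O(n^\ell)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

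This paper is about the restrictions that a space places on the polynomial entropy of its selfmaps. Following Roth, Roth and Snoha \cite{RRS}, we speak of \emph{rigidity} when few values are possible and of \emph{flexibility} when many are.

Let $f$ be a continuous selfmap of a compact metric space $X$, and let $\sep(n,\eps,f)$ be the largest size of an $(n,\eps)$-separated set. Marco's \emph{polynomial entropy} \cite{Mar} is
\[
\hpol(f)=\lim_{\eps\to0}\limsup_{n\to\infty}\frac{\log\sep(n,\eps,f)}{\log n}.
\]
It can be finite only when the topological entropy $\htop(f)$ vanishes. We write
\[
\Spec(X)=\{\hpol(f): f\colon X\to X\text{ is continuous}\}.
\]
The earlier results closest to ours are the following.
\begin{itemize}
\item Circle homeomorphisms have polynomial entropy $0$ or $1$ \cite{Lab}. \DJ ori\'c and Kati\'c \cite{DK} recently proved the same for homeomorphisms of local dendrites, and so of graphs.
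\item Homeomorphisms of compact metric spaces can have non-integer polynomial entropy \cite{ACM}. Every value in $[2,\infty]$ occurs on the sphere \cite{HL}, and every value in $[0,\infty]$ occurs on some continuum \cite{RRS}.
\item The main theorem of \cite{RRS} says that the polynomial entropy of an interval map is the supremum of the orders of the one-way horseshoes of its iterates. Moreover, $\Spec([0,1])=\Nzero\cup\{\infty\}$.
\item Every value in $[2,\infty]$ is attained by a map of some dendrite \cite{RRS}.
\end{itemize}
Three questions were left open in \cite{RRS}.
\begin{enumerate}[(Q1)]
\item Do one-way horseshoes of compact sets give the polynomial entropy of graph maps? Is there a version for graphs of the horseshoes made of intervals?
\item Does polynomial entropy bound the polynomial growth rate of lap numbers from above? This question is due to Gomes and Carneiro \cite{GC}.
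\item Can a dendrite map have polynomial entropy in $(0,1)\cup(1,2)$, and does every positive number occur on dendrites?
\end{enumerate}
We answer all three.

\medskip
{\bf Rigidity.} The first part of (Q1) has a negative answer. Example~\ref{E:circle} is a circle map with $\hpol\ge2$ none of whose iterates has a one-way horseshoe of order $2$. The cause is the requirement that the sets of a horseshoe be disjoint, and we relax it in Definition~\ref{D:gated}. Our main result, Theorem~\ref{T:graph}, is that the resulting \emph{gated} horseshoes give the polynomial entropy of every graph map. All their sets except possibly the last can be taken to be arcs, and on trees disjoint arcs suffice. So the polynomial entropy is infinite or an integer $\ell$. In the second case $\sep(n,\eps,f)$ lies between two constant multiples of $n^\ell$ for each small $\eps$. The proof also gives a positive answer to (Q2), see Corollary~\ref{C:laps}.

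\medskip
{\bf Flexibility.} Among Peano continua, integrality holds for graphs only. In Theorem~\ref{T:spec} we show that for every nondegenerate Peano continuum $X$,
\[
\Spec(X)=\begin{cases}
\Nzero\cup\{\infty\}&\text{if $X$ is a graph,}\\
\{0\}\cup[1,\infty]&\text{if $X$ is completely regular and not a graph,}\\
[0,\infty]&\text{otherwise.}
\end{cases}
\]
Here $X$ is \emph{completely regular} if each of its nondegenerate subcontinua has nonempty interior. Dendrites occur in all three classes, so (Q3) has a positive answer.

\section{Terminology and Background Results}

\subsection{Polynomial entropy}

All maps are continuous. A set $A$ is \emph{invariant} if $f(A)\subseteq A$, and $\Orb(A)=\bigcup_{n\ge0}f^n(A)$. We write $\omega(x)$ for the $\omega$-limit set of $x$ and put $\omega(f)=\bigcup_x\omega(x)$. A point is \emph{recurrent} if $x\in\omega(x)$. A map and its iterates have the same recurrent points. A \emph{backward orbit} is a sequence $(y_{-n})_{n\ge0}$ with $f(y_{-n-1})=y_{-n}$. The supremum of the empty set is $0$.

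Put $d_n(x,y)=\max_{0\le j<n}d(f^jx,f^jy)$. A cover by $N$ sets of $d_n$-diameter at most $\eps$ gives $\sep(n,\eps,f)\le N$. Constants in $O(\cdot)$ may depend on $\eps$ and $f$, but not on $n$. For every $m$ and $\eps$ there is $\eps'>0$ with
\begin{equation}\label{e:power}
\sep(n,\eps,f^m)\le\sep(mn,\eps,f),\qquad \sep(n,\eps,f)\le\sep(n,\eps',f^m).
\end{equation}
If some iterate maps $X$ into a closed invariant set $Y$, then $\hpol(f)=\hpol(f|_Y)$. Hence $\Spec(Y)\subseteq\Spec(X)$ for every retract $Y$ of $X$.

We detect positive topological entropy as follows.

\begin{lem}\label{L:twoway}
Let $B,B'$ be disjoint nonempty compact sets. If $f^j(B')\supseteq B\cup B'$ and $f^s(B)\supseteq B'$ for some $j,s\ge1$, then $\htop(f)>0$.
\end{lem}

\begin{proof}
The images of $B$ and of $B'$ under $f^{2j+s}$ both contain $B\cup B'$.
\end{proof}

In \cite{RRS}, a \emph{one-way horseshoe of order $\ell$} for $f$ is a family of pairwise disjoint compact sets $A_1,\dots,A_\ell$ such that $f(A_i)\supseteq A_j$ whenever $i\le j$, and $A_\ell$ contains a non-recurrent point.

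\begin{thm}[{\cite[Lemma 1, Theorems 26 and 30]{RRS}}]\label{T:RRS}\strut
\begin{enumerate}[(a)]
\item On any compact metric space, if $f(A)\supseteq A$ and $A$ contains a non-recurrent point, then $\hpol(f)\ge1$.
\item $\Spec([0,1])=\Nzero\cup\{\infty\}$.
\item If an interval map has an infinite $\omega$-limit set, then its iterates have one-way horseshoes of arbitrarily large order consisting of intervals.
\end{enumerate}
\end{thm}

Part (c) is stated in \cite{RRS} for Sharkovskii type $2^\infty$ or greater. Maps of smaller type have only finite $\omega$-limit sets \cite{Cop}.

\subsection{Graph maps}

A \emph{graph} is a continuum which is a finite union of arcs, called edges, meeting only at their endpoints, called vertices. A \emph{tree} is a graph containing no circle. We use a path metric, so a small closed ball about a point $c$ is a star with finitely many legs. An \emph{open leg} is a leg with $c$ removed.

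A \emph{side} $\sigma$ at $c$ is the germ of a leg. An \emph{arc of $\sigma$} is an arc $[c,a]$ in that direction such that $(c,a]$ contains no vertex, and $(c,a]$ is a \emph{punctured arc} of $\sigma$. A set \emph{contains} $\sigma$ if it contains an arc of $\sigma$. It \emph{approaches} $\sigma$ if it meets every punctured arc of $\sigma$. A subcontinuum of a graph has finite boundary and contains each side that it approaches.

A \emph{cycle of graphs of period $k$} is a union of pairwise disjoint subgraphs $K,f(K),\dots,f^{k-1}(K)$ with $f^k(K)=K$. We call it a \emph{rotation cycle} if each component $K$ admits a continuous surjection $\varphi\colon K\to\mathbb S^1$ with connected fibres such that $\varphi\circ f^k=\rho\circ\varphi$, where $\rho$ is an irrational rotation. Preimages of connected sets under $\varphi$ are then connected. An infinite $\omega$-limit set is a \emph{solenoid} if it lies in cycles of graphs of arbitrarily large period.

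\begin{thm}\label{T:known}
Let $f$ be a graph map.
\begin{enumerate}[(a)]
\item \textup{(Llibre and Misiurewicz \cite[Theorem B]{LM})} If $\htop(f)>0$, then for every $s$ there are $s$ pairwise disjoint arcs and an iterate of $f$ under which the image of each arc contains all of them.
\item \textup{(Blokh \cite{Bl}; see \cite[Section 2]{RS})} If $\htop(f)=0$, then every infinite $\omega$-limit set is a solenoid or lies in a rotation cycle.
\item \textup{(Mai and Sun \cite{MSun}; see also \cite{MShao})} The set $\omega(f)$ is closed. Every point outside it has a neighbourhood that contains at most $r$ points of any trajectory, where $r$ is the valence of the point.
\end{enumerate}
\end{thm}

By (c), for each compact set $Y$ disjoint from $\omega(f)$ there is $M$ such that every trajectory visits $Y$ at most $M$ times.

\subsection{Peano continua}

A \emph{Peano continuum} is a locally connected metric continuum. We use the following standard facts \cite{Nad}. Peano continua are the continuous images of $[0,1]$. They are uniformly locally arcwise connected, and each point has arbitrarily small neighbourhoods that are Peano continua. A \emph{dendrite} is a Peano continuum containing no circle, and its subcontinua are dendrites. In any nondegenerate continuum, each nonempty open set contains a nondegenerate continuum, and each component of a proper closed subset meets the boundary of that subset.

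A \emph{free interval} of a space is an open subset homeomorphic to $(0,1)$.

\begin{thm}[{Dirb\'ak, Snoha and \v Spitalsk\'y \cite[Theorem C]{DSS}}]\label{T:DSS}
Let $f$ be a transitive map with $\htop(f)=0$ on a compact metric space with a free interval. Then the space is a disjoint union of finitely many circles, $f$ permutes them cyclically, and the return maps are conjugate to an irrational rotation.
\end{thm}

\section{One-way Horseshoes with Gates}

We first show that the horseshoes of \cite{RRS} are too restrictive on the circle.

\begin{example}\label{E:circle}
Let $F\colon[0,1]\to[0,1]$ be piecewise linear, with values $0,1,\frac12,\frac12,1$ at the points $0,\frac14,\frac12,\frac34,1$. Identifying $0$ with $1$ gives a circle map $f$ with fixed points $0$ and $\frac12$.

The only preimage of $y\in(0,\frac12)$ is $y/4$. The preimages of $y\in(\frac12,1)$ are $(y+1)/2$ and two points of $(0,\frac12)$. So every backward orbit of a non-fixed point converges to the point $0=1$ of the circle.

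Suppose that $A_1,A_2$ is a one-way horseshoe for $f^k$. Then $A_2$ contains a non-fixed point, and $A_1$ contains a preimage of it under $f^k$. Since $f^k(A_i)\supseteq A_i$, each $A_i$ contains a backward $f^k$-orbit of a non-fixed point. Thus $0\in A_1\cap A_2$, which is impossible. Hence no iterate of $f$ has a one-way horseshoe of order greater than $1$. We will see in a moment that $\hpol(f)\ge2$.
\end{example}

The sets need not be disjoint, as long as the passage from one to the next can be observed.

\begin{definition}\label{D:gated}
A \emph{gated horseshoe of order $\ell$} for $f$ is a family of compact sets $A_1,\dots,A_\ell$ such that
\begin{enumerate}[(i)]
\item $f(A_i)\supseteq A_i$ for all $i$;
\item for each $i<\ell$ there is a compact set $B_i\subseteq A_i$, the \emph{gate}, which is disjoint from $A_{i+1}\cup\dots\cup A_\ell$ and satisfies $f(B_i)\supseteq A_{i+1}$;
\item $A_\ell$ contains a non-recurrent point.
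\end{enumerate}
On a graph, it is \emph{standard} if the sets have pairwise disjoint interiors, $A_1,\dots,A_{\ell-1}$ are arcs, and $A_\ell$ is an arc or a subgraph without periodic points.
\end{definition}

Every one-way horseshoe is gated, with $B_i=A_i$. In Example~\ref{E:circle}, the arcs $[0,\frac14]$ and $[\frac34,1]$ form a gated horseshoe of order $2$ with gate $[\frac3{16},\frac14]$. The next proof adapts that of \cite[Theorem 8]{RRS}.

\begin{thm}\label{T:lower}
Let $f$ be a map of a compact metric space. If an iterate of $f$ has a gated horseshoe of order $\ell$, then there are $\eps,c>0$ such that $\sep(n,\eps,f)\ge cn^\ell$ for all $n$.
\end{thm}

\begin{proof}
By \eqref{e:power} we may assume that $f$ itself has the horseshoe. Let $x\in A_\ell$ be non-recurrent. Choose $\eps>0$ smaller than $\inf_{k\ge1}d(f^kx,x)$ and than all distances $d(B_i,A_j)$ with $i<j$.

Let $0\le t_1<\dots<t_\ell<n$ and put $t_0=-1$. Taking successive preimages of $x$, we find a trajectory which lies in $A_i$ at the times in $(t_{i-1},t_i]$, lies in $B_i$ at time $t_i$ for $i<\ell$, and equals $x$ at time $t_\ell$.

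Compare two different tuples $t$ and $t'$. If $t_\ell<t'_\ell$, then at time $t'_\ell$ the trajectories are at $f^{t_\ell'-t_\ell}(x)$ and at $x$. If $t_\ell=t_\ell'$ and $t_i<t_i'$, then at time $t_i'$ one trajectory is in $B_i$ and the other is in some $A_j$ with $j>i$. Hence $\sep(n,\eps,f)\ge\binom n\ell$.
\end{proof}

\section{Rigidity of Polynomial Entropy on Graphs}

\subsection{The rigidity theorem}

\begin{thm}[Rigidity theorem for graphs]\label{T:graph}
For a graph map $f\colon G\to G$ the following numbers coincide. In particular, $\hpol(f)\in\Nzero\cup\{\infty\}$.
\begin{enumerate}[(a)]
\item $\hpol(f)$.
\item The supremum of the orders of gated horseshoes of iterates of $f$.
\item The supremum of the orders of standard gated horseshoes of iterates of $f$.
\end{enumerate}
If $G$ is a tree, they also coincide with
\begin{enumerate}
\item[(d)] the supremum of the orders of one-way horseshoes of iterates of $f$ that consist of arcs.
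\end{enumerate}
If the common value $\ell$ is finite, then for each sufficiently small $\eps>0$ there is $C>0$ such that $C^{-1}n^\ell\le\sep(n,\eps,f)\le Cn^\ell$ for all $n\ge1$.
\end{thm}

The lower bound is Theorem~\ref{T:lower}. The proof of the upper bound has three parts.
\begin{enumerate}[(1)]
\item When (c) is finite, a trajectory spends all but boundedly many steps following periodic orbits or lying in a rotation cycle (Subsection~\ref{SS:tame}).
\item If the remaining steps can occur at $\ell$ widely separated times, there is a gated horseshoe of order $\ell$ (Subsections~\ref{SS:source} and~\ref{SS:train}).
\item If they cannot, the number of distinguishable orbit segments is small (Subsection~\ref{SS:coding}).
\end{enumerate}

\subsection{Tame maps}\label{SS:tame}

We call a graph map \emph{tame} if it has zero topological entropy and no solenoid.

\begin{lem}\label{L:wild}
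If $f$ is not tame, then its iterates have one-way horseshoes of arbitrarily large order consisting of arcs.
\end{lem}

\begin{proof}
If $\htop(f)>0$, take arcs $A_1,\dots,A_{\ell+1}$ and an iterate $g$ from Theorem~\ref{T:known}(a). Some point of $A_\ell$ is mapped by $g$ into $A_{\ell+1}$ and stays there, so it is non-recurrent. Thus $A_1,\dots,A_\ell$ is a one-way horseshoe.

If $\omega(x)$ is a solenoid, it lies in a cycle of graphs whose period $k$ exceeds the number of vertices. Some component $I$ of this cycle is an arc. The cycle has finite boundary and $\omega(x)$ is infinite, so the trajectory of $x$ enters the cycle. Hence $f^k|_I$ has an infinite $\omega$-limit set, and Theorem~\ref{T:RRS}(c) applies.
\end{proof}

For a tame map $f$ we fix the following notation. A component of a rotation cycle has no periodic point, so it is not a tree and contains a circle. We can therefore choose a finite maximal family of pairwise disjoint rotation cycles. Let $R$ be its union. Let $D\subseteq R$ be the union of those cycles of the family that contain a non-recurrent point. Preimages of non-recurrent points are non-recurrent, so every component of $D$ contains such a point. Put $P=\Per(f)$, and let $P_\delta$ be the open $\delta$-neighbourhood of $P$. Any of these sets may be empty. On a tree, $R=\emptyset$.

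\begin{lem}\label{L:structure}
There are an open set $U\supseteq R$ and an integer $N$ with $f^N(\overline U)\subseteq R$. Moreover, $\omega(f)\subseteq P\cup R$, and $P=\omega(f)\setminus U$ is compact.
\end{lem}

\begin{proof}
Orbits in $R$ are infinite and $\partial R$ is finite. So each point of $R$ has an iterate in the interior of $R$, and compactness gives $U$ and $N$. In particular, $\overline U$ contains no periodic point.

A finite $\omega$-limit set is a periodic orbit. An infinite one, $\omega(x)$, lies in a rotation cycle by Theorem~\ref{T:known}(b). By maximality, some component $K$ of that cycle meets $R$. The sets $K\cap R$ and $K\cap\omega(x)$ are nonempty, closed and invariant under the return map of $K$, so $\varphi$ maps each of them onto the circle. Only countably many fibres of $\varphi$ are nondegenerate. A one-point fibre lies in both sets, so $\omega(x)$ meets $R$. The trajectory of $x$ therefore enters $U$, and $\omega(x)\subseteq R$. Finally, $\omega(f)$ is closed by Theorem~\ref{T:known}(c).
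\end{proof}

\begin{lem}\label{L:rotation}\strut
\begin{enumerate}[(a)]
\item For each $\eps>0$, $\sep(n,\eps,f|_{R\setminus D})=O(1)$ and $\sep(n,\eps,f|_D)=O(n)$.
\item Let $K$ be a component of $R$, and let $g$ be an iterate of $f$ with $g(K)=K$. Let $A$ be a continuum that contains a periodic point and satisfies $g(A)\supseteq A$. If some $g^n(A)$ meets $K$, then $g^n(A)\supseteq K$ for all large $n$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $K$ be a component of $R$ and $g$ an iterate with $g(K)=K$. Then $\varphi\circ g=\rho\circ\varphi$ on $K$ for an irrational rotation $\rho$.

(a) By \eqref{e:power} it suffices to treat $g|_K$. Interior points of a nondegenerate fibre are non-recurrent. So if $K\not\subseteq D$, then $\varphi$ is a conjugacy, and the bound $O(1)$ follows.

In general, choose a nonempty finite set $Q\subseteq K$ such that the components of $K\setminus Q$ have diameter less than $\eps$. Put $\Theta=\varphi(Q)$. The set $\bigcup_{j<n}\rho^{-j}\Theta$ divides the circle into $O(n)$ points and $O(n)$ open arcs. If $J$ is one of the arcs and $j<n$, then $g^j(\varphi^{-1}J)$ lies in the connected set $\varphi^{-1}(\rho^jJ)$, which misses $Q$. So $\varphi^{-1}J$ has $d_n$-diameter at most $\eps$. If $\theta$ is one of the points, then $\varphi^{-1}(\rho^j\theta)$ meets $Q$ for at most $\#\Theta$ values of $j$. So $\varphi^{-1}\theta$ is covered by boundedly many sets of $d_n$-diameter at most $\eps$.

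(b) The continua $W_n=g^n(A)$ increase and are not contained in $K$. Hence $W_n\cap K$ has at most $\#\partial K$ components. As $n$ grows, it contains arbitrarily many points of one trajectory, and these lie in distinct fibres. So for some $n$, a component $C$ of $W_n\cap K$ has nondegenerate image $\varphi(C)$. Choose an open arc $J\subseteq\varphi(C)\setminus\varphi(\partial C)$. The connected set $\varphi^{-1}J$ meets $C$ and misses $\partial C$, so it lies in $C$. Since $g(K)=K$,
\[
W_{n+j}\supseteq g^j(\varphi^{-1}J)=\varphi^{-1}(\rho^jJ).
\]
Finitely many of the arcs $\rho^jJ$ cover the circle.
\end{proof}

The next lemma says that a trajectory cannot drift along $P$. It requires no bound on the periods.

\begin{lem}\label{L:follow}
For every $q\in P$ and $\eps>0$ there is $\delta>0$ with the following property. If $d(x,q)<\delta$ and $x,f(x),\dots,f^n(x)\in P_\delta$, then $d(f^jx,f^jq)<\eps$ for $0\le j\le n$.
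\end{lem}

\begin{proof}
Let $g$ be an iterate that fixes $q$. By continuity it is enough to show, for arbitrarily small $r>0$, that there is $\delta>0$ such that a $g$-trajectory starting in $B(q,\delta)$ stays in $B(q,r)$ as long as it stays in $P_\delta$. The sets $\partial\Fix(g^m)$, $m\ge1$, are closed and nowhere dense. By Baire's theorem, applied to the finitely many legs at $q$, there are arbitrarily small $r$ for which the sphere of radius $r$ about $q$ misses all these sets. Fix such an $r$.

Suppose that no $\delta$ works. Then there are $x_k\to q$ and first times $t_k$ with $d(g^{t_k}x_k,q)\ge r$, such that $g^j(x_k)\in P_{1/k}$ for $j\le t_k$. Clearly $t_k\to\infty$. Along a subsequence, $g^{t_k-j}(x_k)\to y_{-j}$ for each $j\geq0$, and these limits form a backward $g$-orbit in the compact set $P$.

Let $m$ be the $g$-period of $y_0$. Since $g$ is injective on $P$, we have $y_{-m}=y_0$. But $d(y_{-m},q)\le r\le d(y_0,q)$, so $y_0$ lies on the sphere. Hence it is an interior point of $\Fix(g^m)$. For large $k$ we get $g^{t_k-m}(x_k)=g^{t_k}(x_k)$, contrary to the minimality of $t_k$.
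\end{proof}

\subsection{Source arcs}\label{SS:source}

The following arcs take over the role of the essential intervals of \cite{RRS}.

\begin{definition}
An arc $A$ of a side $\sigma$ is a \emph{source arc} for $f$ if for every arc $A'$ of $\sigma$ there is $j\ge1$ with $f^j(A')\supseteq A$.
\end{definition}

If $A'\subseteq A\subseteq f^j(A')$, then $f^{jk}(A')\supseteq A$ for all $k\ge1$. So $f$ and its iterates have the same source arcs.

\begin{lem}\label{L:source}
If a backward orbit of a graph map $g$ converges to a fixed point $c$ and approaches a side $\sigma$ at $c$, then all sufficiently short arcs of $\sigma$ are source arcs.
\end{lem}

\begin{proof}
Let $(y_{-n})$ be the backward orbit. For large $j$, the connected set $g([c,y_{-j}])$ lies in a star at $c$ and contains $c$ and $y_{-j+1}$. Hence it contains $[c,y_{-j+1}]$. Fix a large $n$ with $y_{-n}$ in the open leg of $\sigma$. Every arc of $\sigma$ contains $[c,y_{-n'}]$ for some $n'>n$, so its image under $g^{n'-n}$ contains $[c,y_{-n}]$.
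\end{proof}

The key step is to pass from approaching a source arc to covering it.

\begin{lem}\label{L:cover}
Let $f$ be a graph map with $\htop(f)=0$, and let $A$ be a source arc of a side $\sigma$. Let $Z$ be a continuum with $f^p(Z)\cap Z\ne\emptyset$ for some $p\ge1$. If $\Orb(Z)$ approaches $\sigma$, then $f^n(Z)\supseteq A$ for some $n$.
\end{lem}

\begin{proof}
Put $g=f^p$. After replacing $Z$ by one of $Z,\dots,f^{p-1}(Z)$, we may assume that the $g$-orbit $L$ of $Z$ approaches $\sigma$. The sets $L_n=Z\cup\dots\cup g^n(Z)$ are continua increasing to $L$. If some $L_n$ approaches $\sigma$, then some $g^j(Z)$ contains $\sigma$, and a further image contains $A$. So assume that no $L_n$ approaches $\sigma$. We derive a contradiction.

\smallskip
\emph{Step 1: The shape of $L\setminus L_n$.}
Declare a point of $Z$ to be a vertex. Each edge, identified with $[0,1]$, then meets $L_n$ in a set $[0,a_n]\cup[b_n,1]$, where either part may be empty. Here $a_n$ is nondecreasing and $b_n$ is nonincreasing. Consider those of these finitely many sequences that are not eventually constant. They determine distinct sides $\tau_1,\dots,\tau_s$, at points $c_1,\dots,c_s$, such that for all $n\ge n_0$
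\[
L\setminus L_n=E_1^n\cup\dots\cup E_s^n.
\]
Here $E_i^n$ is a nonempty open arc in the side $\tau_i$, it has $c_i$ as an endpoint, and it shrinks to $c_i$ as $n\to\infty$. No $L_n$ contains any $\tau_i$, and $\sigma$ is one of the $\tau_i$. Fix stars at the $c_i$ so small that the open legs $\Lambda_i$ of the $\tau_i$ are pairwise disjoint. Increasing $n_0$, assume that $E_i^{n_0}\subseteq\Lambda_i$.

\smallskip
\emph{Step 2: The sides $\tau_i$ are permuted.}
Write $i\to j$ if $g(E_i^n)$ approaches $\tau_j$ for every $n\ge n_0$. Since $L\setminus L_{n+1}\subseteq g(L\setminus L_n)$, for each $j$ there is $i$ with $i\to j$.

Suppose that $i\to j$. Then $g(c_i)=c_j$. For large $n$, the set $g(E_i^n)$ is a connected subset of the star at $c_j$ and meets $\Lambda_j$. It cannot contain $c_j$. Otherwise the image of a compact subarc of $E_i^n$ would contain $\tau_j$. That subarc lies in some $L_m$, so $L_{m+1}$ would contain $\tau_j$. Hence $g(E_i^n)\subseteq\Lambda_j$ for large $n$.

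Thus each $i$ has at most one $j$ with $i\to j$, and the relation is a permutation $\pi$. Increasing $n_0$ again, we have $g(E_i^{n_0})\subseteq\Lambda_{\pi(i)}$ for all $i$.

\smallskip
\emph{Step 3: Motion in both directions.}
Let $k$ be the order of $\pi$, and put $h=g^k$. Identify the leg of $\sigma$ with $[0,1]$, with base point $0$. Then $h(0)=0$, and $h((0,a])\subseteq(0,1)$ for some $a>0$ with $[0,a]\subsetneq A$. Let $(0,z_n)$ be the arc $E_i^n$ that lies in $\sigma$. We claim the following.
\begin{enumerate}[(i)]
\item If $n\ge n_0$ and $0<x<z_{n+k}$, there is $w\in[z_{n+k},z_n)$ whose $h$-trajectory decreases until it reaches $x$.
\item If $0<q\le q'\le a$, there is $x\in(0,q]$ whose $h$-trajectory stays in $(0,q']$ until it enters $(q',1)$.
\end{enumerate}
For (i), let $m>n+k$ be least with $x\in L_m$, and write $x=g^m(u)$ with $u\in Z$. By minimality, $g^j(u)\in L_j\setminus L_{j-1}$ for $1\le j\le m$. For $j>n_0$ these points move among the arcs $E_i^{n_0}$ according to $\pi$. So $g^j(u)\in[z_j,z_{j-1})$ whenever $n<j\le m$ and $j\equiv m\pmod k$. Take for $w$ the first of these points. Claim (ii) holds because some $h$-iterate of $[0,q]$ contains $A$.

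\smallskip
\emph{Step 4: Positive entropy.}
By (i) and (ii), $h(x)-x$ takes both signs arbitrarily near $0$. So $h$ has fixed points in $(0,a)$ accumulating at $0$. Choose, in this order, a fixed point $q'\in(0,a)$, an index $n\ge n_0$ with $z_n<q'$, a fixed point $q\in(0,z_{n+k})$, a point $x$ from (ii), and a point $w$ from (i). Then $x<q<w<q'$. Put $B=[x,q]$ and $B'=[w,q']$.

Apply the intermediate value theorem at each step of the trajectories of $x$ and $w$. We find that some $h$-iterate of $B$ contains $[q,q']\supseteq B'$, and that some $h$-iterate of $B'$ contains $[x,q']\supseteq B\cup B'$. Lemma~\ref{L:twoway} gives $\htop(f)>0$, a contradiction.
\end{proof}

\subsection{From trains to horseshoes}\label{SS:train}

Throughout this subsection $f$ is tame. The following notion is modelled on the mutually singular sets of Hauseux and Le Roux \cite{HL}.

\begin{definition}
Let $\ell\ge1$. An \emph{$\ell$-train} consists of a compact set $Y$ disjoint from $P\cup R$, points $x_k$, and times $t_1^k<\dots<t_\ell^k$, for $k\ge1$, such that $f^{t_i^k}(x_k)\in Y$ for all $i,k$, and
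\[
t_1^k\to\infty,\qquad t_{i+1}^k-t_i^k\to\infty\quad(i<\ell)\qquad\text{as }k\to\infty.
\]
The train \emph{ends in $D$} if the trajectory of every $x_k$ enters $D$.
\end{definition}

\begin{prop}\label{P:train}
If there is an $\ell$-train, then some iterate of $f$ has a standard gated horseshoe of order $\ell$ consisting of arcs. If $G$ is a tree, this can be taken to be a one-way horseshoe. If the train ends in $D$, then some iterate has a standard gated horseshoe of order $\ell+1$.
\end{prop}

\begin{proof}
\emph{Step 1: Backward orbits.}
Pass to a subsequence such that $f^{t_i^k-n}(x_k)\to y^i_{-n}$ for all $i$ and $n$. Each $(y_{-n}^i)_{n\ge0}$ is a backward orbit with $y_0^i\in Y$. Its terms avoid the invariant set $P\cup R$, so they are distinct and non-recurrent. For $n\ge N$ they also avoid $U$. By Theorem~\ref{T:known}(c), all its accumulation points lie in $\omega(f)\setminus U=P$. Let $q_i$ be one of them.

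Given $\eps$, take $\delta$ from Lemma~\ref{L:follow} for $q_i$. All $y^i_{-n}$ with large $n$ lie in $P_\delta$, and infinitely many lie in $B(q_i,\delta)$. So all $y^i_{-n}$ with large $n$ are $\eps$-close to $\Orb(q_i)$. Thus the backward orbit tends to $\Orb(q_i)$. (Compare the description of $\alpha$-limit sets in \cite{FHO}.) Let $p$ be a common period of the $q_i$. By continuity, each subsequence $(y^i_{-r-pn})_{n\ge0}$ converges to a fixed point of $f^p$ in $\Orb(q_i)$.

\smallskip
\emph{Step 2: Choice of the arcs.}
Let $\Sigma$ be the finite set of sides approached by at least one of the $\ell$ backward orbits. By Lemma~\ref{L:source} applied to $f^p$, each $\sigma\in\Sigma$ has a source arc $A_\sigma$. Take these arcs so short that they miss $R$ and any two of them meet at most in a common base point. Choose a multiple $m$ of $p$ such that $g=f^m$ satisfies $g(A_\sigma)\supseteq A_\sigma$ for all $\sigma\in\Sigma$ and maps each component of $R$ onto itself.

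Pass to a subsequence with $t_i^k\equiv r_i\pmod m$ for all $k$. For each $i$, the set
\[
O_i=\{y^i_{-n}:n\equiv r_i \!\!\pmod m\}
\]
approaches some $\sigma_i\in\Sigma$. Put $A_i=A_{\sigma_i}=[c_i,a_i]$. Choose an arc $Z_i\subseteq(c_i,a_i)$ whose interior contains two points of $O_i$. Then some positive $g$-iterate of $Z_i$ meets $Z_i$.

Let $i<j$ and fix a punctured arc of $\sigma_j$. Its interior contains a point of $O_j$. So for large $k$, the $g$-trajectory of $x_k$ visits $Z_i$ and later visits that punctured arc. Hence the $g$-orbit of $Z_i$ approaches $\sigma_j$. Lemma~\ref{L:cover} and the inclusion $g(A_j)\supseteq A_j$ give
\begin{equation}\label{e:gate}
g^n(Z_i)\supseteq A_j\quad\text{for all $i<j$ and all large $n$.}
\end{equation}

\smallskip
\emph{Step 3: The sides are distinct.}
Suppose that $\sigma_i=\sigma_j$ with $i<j$. Let $B$ be an arc of $\sigma_i$ that misses $Z_i$. Both $B$ and $Z_i$ have a $g$-iterate containing $A_i\supseteq B\cup Z_i$, which contradicts Lemma~\ref{L:twoway}.

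So the sides are distinct, and $Z_i$ misses $A_j$ for $j\ne i$. The arc $A_\ell$ contains non-recurrent points of $O_\ell$. By \eqref{e:gate}, $A_1,\dots,A_\ell$ is a standard gated horseshoe for $g^n$, with gates $Z_i$, when $n$ is large.

\smallskip
\emph{Step 4: Trees.}
Let $G$ be a tree, and suppose that $c_i=c_j=c$ with $i<j$. By \eqref{e:gate} there is $u\in Z_i$ with $g^n(u)=c$ for all large $n$. Since $A_i$ is a source arc and $g(A_i)\supseteq A_i$, for such an $n$ we may also find $v\in(c,u)$ with $g^n(v)=a_i$. Take $v^-\in(c,v)$ and $v^+\in(v,u)$ so close to $v$ that $u$ separates $c$ from $g^n(v^\pm)$. The disjoint arcs $[c,v^-]$ and $[v^+,u]$ then both have $g^n$-images containing $[c,u]$. This contradicts Lemma~\ref{L:twoway}. So the $A_i$ are pairwise disjoint, and by \eqref{e:gate} they form a one-way horseshoe.

\smallskip
\emph{Step 5: Trains ending in $D$.}
For large $k$, the $g$-trajectory of $x_k$ visits $A_\ell$ and later enters a component $K$ of $D$. Lemma~\ref{L:rotation}(b) gives $g^n(A_\ell)\supseteq K$ for large $n$. The set $K$ misses all the $A_i$ and contains a non-recurrent point. So $A_1,\dots,A_\ell,K$ is a standard gated horseshoe for $g^n$, whose last gate is $A_\ell$.
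\end{proof}

\subsection{Counting orbit segments}\label{SS:coding}

We code trajectories by long blocks separated by a few exceptional times, as was done on the interval in \cite{RRS}.

\begin{prop}\label{P:count}
Let $f$ be tame and $\ell\in\Nzero$. Suppose that there is no $(\ell+1)$-train. If $D\ne\emptyset$, suppose also that $\ell\ge1$ and that no $\ell$-train ends in $D$. Then $\sep(n,2\eps,f)=O(n^\ell)$ for every $\eps>0$.
\end{prop}

\begin{proof}
\emph{Step 1: Exceptional times.}
By Lemma~\ref{L:follow} and compactness of $P$, there are a finite set $Q\subseteq P$ and $\delta>0$ such that every orbit segment contained in $P_\delta$ stays $\eps$-close to the trajectory of some $q\in Q$. Decrease $\delta$ so that $P_\delta$ and $f(P_\delta)$ miss $U$. The compact set $Y=G\setminus(P_\delta\cup U)$ misses $P\cup R$, and hence $\omega(f)$. So there is $M$ such that every trajectory visits $Y$ at most $M$ times.

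Let $\tau(x)\le\infty$ be the first time at which the trajectory of $x$ is in $U$. Put
\[
T_n(x)=\{j<\min(n,\tau(x)):f^j(x)\in Y\}.
\]
If $0<\tau(x)<\infty$, then $f^{\tau(x)-1}(x)\in Y$. Hence $\min(n,\tau(x))$ equals $0$, $n$ or $1+\max T_n(x)$.

\smallskip
\emph{Step 2: Codes.}
Fix a finite cover of $G$ by $\eps$-balls. The code of the segment $x,\dots,f^{n-1}(x)$ consists of $T_n(x)$, the number $\min(n,\tau(x))$, and the following data.
\begin{itemize}
\item For each time in $T_n(x)$, and each time in $[\tau(x),\tau(x)+N)$ below $n$, a ball of the cover containing the corresponding point.
\item For each of the at most $M+1$ remaining blocks of times before $\tau(x)$, a point $q\in Q$ whose trajectory the block follows. These blocks lie in $P_\delta$.
\item For the block beginning at $\tau(x)+N$, if there is one, a point that is $\eps$-close to $f^{\tau(x)+N}(x)$ in $d_n$. We choose it from a fixed maximal $(n,\eps)$-separated subset of $D$ or of $R\setminus D$.
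\end{itemize}
Points with equal codes are $2\eps$-close in $d_n$. By Lemma~\ref{L:rotation}(a), a given set $T_n(x)$ accounts for $O(1)$ codes of points that never enter $D$, and for $O(n)$ codes of points that do.

\smallskip
\emph{Step 3: Counting the sets $T_n(x)$.}
Since there is no $(\ell+1)$-train, there is $H$ such that no trajectory visits $Y$ at times $t_1,\dots,t_{\ell+1}$ with $t_1\ge H$ and $t_{i+1}-t_i\ge H$ for all $i$. Covering from left to right, we see that $T_n(x)$ lies in the union of $[0,H)$ and at most $\ell$ intervals $[t,t+H)$ with $t<n$. So there are $O(n^\ell)$ sets $T_n(x)$.

For points that enter $D$, the same argument with $\ell-1$ in place of $\ell$ gives $O(n^{\ell-1})$ sets. In total there are $O(n^\ell)$ codes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:graph}]
Let $\ell$ be the number (d) if $G$ is a tree, and the number (c) otherwise. Theorem~\ref{T:lower} gives $\text{(a)}\ge\text{(b)}\ge\text{(c)}\ge\ell$, so we may assume that $\ell<\infty$.

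By Lemma~\ref{L:wild}, $f$ is tame. By Proposition~\ref{P:train}, there is no $(\ell+1)$-train. If $D\ne\emptyset$, then $G$ is not a tree, and a component of $D$ is a standard gated horseshoe of order $1$ for an iterate. In that case $\ell\ge1$, and by Proposition~\ref{P:train} no $\ell$-train ends in $D$. Proposition~\ref{P:count} now gives $\sep(n,\eps,f)=O(n^\ell)$ for every $\eps$. The matching lower bound is trivial for $\ell=0$, and follows from Theorem~\ref{T:lower} otherwise.
\end{proof}

\begin{rem}
The last set of a standard horseshoe cannot always be an arc. A Denjoy homeomorphism has polynomial entropy $1$ \cite{Lab}. It has no periodic point, so no arc is contained in its own image under an iterate.
\end{rem}

\subsection{Application to lap numbers}

For a piecewise monotone interval map $f$, the \emph{lap number} $c_n$ is the least number of intervals, covering $[0,1]$, on each of which $f^n$ is monotone.

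\begin{cor}\label{C:laps}
If a piecewise monotone interval map has $\hpol(f)=\ell<\infty$, then $c_n=O(n^\ell)$. In particular, every piecewise monotone interval map satisfies
\[
\limsup_{n\to\infty}\frac{\log c_n}{\log n}\le\hpol(f).
\]
\end{cor}

\begin{proof}
Partition $[0,1]$ into finitely many points and open intervals on which $f$ is monotone. The points with a given itinerary of length $n$ form an interval, possibly degenerate, on which $f^n$ is monotone. So it suffices to count itineraries.

Every sufficiently short punctured arc at a point $z$ lies in one element of the partition. Moreover, $f$ maps it to the point $f(z)$ or strictly to one side of $f(z)$. Hence for each $q\in P$ there is $\eps_q>0$ with the following property: the itinerary of an orbit segment that starts at $x$ and stays $\eps_q$-close to the trajectory of $q$ is determined by its length and the sign of $x-q$.

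The map $f$ is tame, it has no $(\ell+1)$-train, and $R=\emptyset$. Repeat the proof of Proposition~\ref{P:count} with $U=\emptyset$, applying Lemma~\ref{L:follow} with $\eps_q$ at each $q$. Record an element of the partition at each exceptional time. For each block, record $q$ and the sign. There are $O(n^\ell)$ such codes, and each determines the itinerary.
\end{proof}

Gomes and Carneiro \cite{GC} proved that $\hpol(f)\le1+\limsup_n\log c_n/\log n$. The two growth rates therefore differ by at most $1$.

\section{Flexibility of Polynomial Entropy on Peano Continua}

\begin{thm}\label{T:spec}
Let $X$ be a nondegenerate Peano continuum.
\begin{enumerate}[(1)]
\item If $X$ is a graph, then $\Spec(X)=\Nzero\cup\{\infty\}$.
\item If $X$ is completely regular and is not a graph, then $\Spec(X)=\{0\}\cup[1,\infty]$.
\item If $X$ is not completely regular, then $\Spec(X)=[0,\infty]$.
\end{enumerate}
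\end{thm}

\begin{proof}
The continuum $X$ contains an arc and retracts onto it. So $\Spec(X)\supseteq\Nzero\cup\{\infty\}$ by Theorem~\ref{T:RRS}(b). Part (1) now follows from Theorem~\ref{T:graph}. Part (2) follows from Propositions~\ref{P:above} and~\ref{P:gap} below, and part (3) from Proposition~\ref{P:all}.
\end{proof}

\subsection{Maps built on combs}

Both of our constructions use the following structure.

\begin{definition}
A \emph{comb} in $X$ consists of a retraction $r\colon X\to X'$ onto a Peano subcontinuum, possibly a point, and a countably infinite family of \emph{teeth} $(\gamma_v,U_v)$, $v\in V$. Here $\gamma_v$ is an arc from a point $a_v\in X'$ to a point $e_v$, and $U_v$ is an open neighbourhood of $e_v$. We require that
\begin{enumerate}[(i)]
\item $\diam(\gamma_v\cup U_v)\to0$;
\item $\overline{U_v}$ misses $X'$ and misses $\gamma_w\cup\overline{U_w}$ for all $w\ne v$;
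\item $r(U_v)=\{a_v\}$.
\end{enumerate}
\end{definition}

Suppose that we are given paths $\Gamma_v\colon[0,1]\to X$ with $\Gamma_v(0)=a_v$ whose diameters tend to $0$. Choose continuous functions $\psi_v\colon X\to[0,1]$ that vanish outside $U_v$ and satisfy $\psi_v(e_v)=1$. Put
\begin{equation}\label{e:comb}
f=\Gamma_v\circ\psi_v\ \text{ on }U_v,\qquad f=r\ \text{ on }X\setminus\bigcup_vU_v.
\end{equation}
Changing $r$ in this way on finitely many $U_v$ gives a continuous map. The map $f$ is a uniform limit of such maps, so it is continuous. It fixes $X'$ pointwise, and $f(e_v)=\Gamma_v(1)$. Since $\psi_v(\gamma_v)=[0,1]$, the set $f(\gamma_v\cap U_v)$ contains $\Gamma_v((0,1])$.

\subsection{Values greater than one}

\begin{lem}\label{L:comb1}
A nondegenerate Peano continuum $X$ that is not a graph has a comb in which $X'$ is a point.
\end{lem}

\begin{proof}
If every point had a neighbourhood contained in a tree, then $X$ would be locally a finite star, and hence a graph. So there is a point $p$ with no such neighbourhood. We construct trees $T_k$ and points $e_k\ne p$ such that $e_1,\dots,e_k$ are endpoints of $T_k$. Put $T_0=\{p\}$.

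Given $T_{k-1}$, choose $\eta\in(0,1/k)$ such that $B(p,\eta)$ contains none of $e_1,\dots,e_{k-1}$, and such that each point of $T_{k-1}\cap B(p,\eta)$ is joined to $p$ in $T_{k-1}$ by a path of diameter less than $1/k$. There is a point $e_k\notin T_{k-1}$ joined to $p$ by an arc in $B(p,\eta)$. Follow this arc from $e_k$ to its first point in $T_{k-1}$, and attach that piece to obtain $T_k$.

Let $\gamma_k$ be the arc from $p$ to $e_k$ in $T_k$. Then $\diam\gamma_k\le3/k$, and $e_k\notin\gamma_j$ for $j\ne k$. The set $\bigcup_{j\ne k}\gamma_j$ is closed. Let $U_k$ be the ball about $e_k$ whose radius is one third of the distance from $e_k$ to this set, and let $r\equiv p$.
\end{proof}

We obtain non-integer values by prescribing the possible transition times between teeth. A related device is used for Brouwer homeomorphisms in \cite{HL}.

\begin{prop}\label{P:above}
If a nondegenerate Peano continuum $X$ is not a graph, then $(1,\infty)\subseteq\Spec(X)$.
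\end{prop}

\begin{proof}
Write $\alpha\in(1,\infty)$ as $1+\ell\beta$, with an integer $\ell\ge1$ and $\beta\in(0,1]$. Put $S=\{\lfloor j^{1/\beta}\rfloor:j\ge1\}$, so that $\#(S\cap[0,n])$ is comparable to $n^\beta$. Take the comb of Lemma~\ref{L:comb1}, with $X'=\{p\}$, and index its teeth by $V=\{0,\dots,\ell\}\times\Nzero$. Draw the arrows
\[
(i,j)\to(i,j-1)\quad(j\ge1),\qquad(i,0)\to(i+1,j)\quad(i<\ell,\ j\in S).
\]
Let $\Gamma_v$ be a path that starts at $p$ and whose image is $\{p\}\cup\bigcup_{v\to w}\gamma_w$. Such a path exists because the arcs $\gamma_w$ all start at $p$ and their diameters tend to $0$. The diameters of the $\Gamma_v$ also tend to $0$. Define $f$ by \eqref{e:comb}.

\smallskip
\emph{Lower bound.}
If $v\to w$, then $f(\gamma_v\cap U_v)\supseteq\gamma_w\cap U_w$. So every finite directed path $v_0\to v_1\to\cdots$ is realized by a point $x$ with $f^t(x)\in U_{v_t}$.

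Choose $t_0<n$ and $s_1,\dots,s_\ell\in S\cap[0,n]$. There is a directed path that starts at $(0,t_0)$ and reaches $(i,0)$ at time $t_i=t_{i-1}+s_i+1$, for $1\le i\le\ell$. Its length is less than $(\ell+1)(n+1)$. For two different choices there is a time at which one trajectory is in some $U_{(i,0)}$ and the other is in some $U_w$ with $w\ne(i,0)$. The sets $U_w$ converge to $p$, so each of the $\ell+1$ sets $U_{(i,0)}$ has positive distance from the union of all the other $U_w$. Hence for small $\eps$,
\[
\sep\big((\ell+1)(n+1),\eps,f\big)\ge n\cdot\#(S\cap[0,n])^\ell,
\]
and $\hpol(f)\ge\alpha$.

\smallskip
\emph{Upper bound.}
Fix $\eps>0$, and choose $J$ with $\gamma_{(i,j)}\subseteq B(p,\eps)$ for $j\ge J$. Points outside $\bigcup_vU_v$ are mapped to $p$, and $\gamma_w$ meets no $U_v$ with $v\ne w$. So for each $x$ there is a directed path $v_1\to v_2\to\cdots$ such that $f^t(x)\in\gamma_{v_t}$ for $t\ge1$, until the trajectory reaches $p$. Extend this path until it ends at $(\ell,0)$.

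Let $t_i$ be the time at which the path passes through $(i,0)$, if it does. Then $f^t(x)\in B(p,\eps)$ unless $t=0$ or $t\in(t_i-J,t_i]$ for some $i$. For a segment of length $n$, only the times $t_i<n+J$ matter. There are at most $\ell+1$ of them, and their consecutive differences lie in $S+1$. So they can be chosen in $O(n^{1+\ell\beta})$ ways. Each choice leaves boundedly many times at which the trajectory can be outside $B(p,\eps)$. Thus $\sep(n,2\eps,f)=O(n^\alpha)$.
\end{proof}

\subsection{All positive values}

\begin{lem}\label{L:comb2}
A Peano continuum $X$ that is not completely regular has a comb such that $X'$ contains a nondegenerate continuum $C$, each point of which is a limit of a sequence of distinct points $e_v$.
\end{lem}

\begin{proof}
In each of the two cases below, $(z_k)$ denotes a sequence in $C$ that accumulates at every point of $C$.

\smallskip
\emph{Case 1: $X$ contains a nowhere dense arc.}
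Let $X'=C$ be this arc. We choose pairwise disjoint arcs $\gamma_k\subseteq B(z_k,1/k)$, each meeting $C$ only in its endpoint $a_k$. To find $\gamma_k$, take a point $z\in C$ near $z_k$ that differs from $a_1,\dots,a_{k-1}$. Join a nearby point $e_k\notin C$ to $z$ by a short arc that misses the earlier $\gamma_j$, and stop at the first point of $C$.

Let $U_k$ be the ball about $e_k$ whose radius is one third of the distance from $e_k$ to the closed set $C\cup\bigcup_{j\ne k}\gamma_j$. The map that is the identity on $C$ and equals $a_k$ on $\overline{U_k}$ is continuous on a closed set. By Tietze's theorem it extends to a retraction $r\colon X\to C$.

\smallskip
\emph{Case 2: Every arc in $X$ has nonempty interior.}
Let $C$ be a nowhere dense nondegenerate subcontinuum. It contains no arc. So no circle and no dendrite in $X$ contains a nonempty relatively open subset of $C$. Consequently, each circle meets $C$ in a set that is nowhere dense in $C$. Also, every neighbourhood of a point of $C$ contains a circle, since otherwise the point would have a dendrite as a neighbourhood. We can therefore choose inductively pairwise disjoint circles $S_k\subseteq B(z_k,1/k)$.

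Each $S_k$ has nonempty interior, so it contains a free interval of $X$. This interval misses $C$, because $C$ contains no arc. Choose an arc $J_k=[a_k,b_k]$ in it, and put $X'=X\setminus\bigcup_k(a_k,b_k)$. Let $r$ be the identity on $X'$. On $J_k$, let it send the half adjacent to $a_k$ to the point $a_k$, and let it map the other half homeomorphically onto $S_k\setminus(a_k,b_k)$, fixing $b_k$. Since $\diam S_k\to0$, the map $r$ is a retraction onto $X'$. Hence $X'$ is a Peano continuum, and it contains $C$.

Finally, take $e_k$ inside the first half of $J_k$, put $\gamma_k=[a_k,e_k]$, and let $U_k$ be a short open arc about $e_k$.
\end{proof}

The next construction lets trajectories drift very slowly along $C$. Slow motion is also the source of the non-integer values in \cite{ACM}.

\begin{prop}\label{P:all}
If a Peano continuum $X$ is not completely regular, then $(0,\infty)\subseteq\Spec(X)$.
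\end{prop}

\begin{proof}
Fix $\alpha\in(0,\infty)$, a comb from Lemma~\ref{L:comb2}, and distinct points $z,z'\in C$.

\smallskip
\emph{Step 1: Chains in $C$.}
For each $s\ge1$, choose a chain in $C$ that goes from $z$ to $z'$ and back to $z$ in steps shorter than $1/s$. Let $m_s$ be its number of steps. Choose an integer $\mu_s\ge\max(2^s,2^{m_s})$, and put
\[
b_s=\lceil\alpha\log_2\mu_s\rceil,\qquad L_s=b_sm_s=O(\log^2\mu_s).
\]
A word $w\in\{0,1\}^{b_s}$ defines a chain $\zeta_0^w,\dots,\zeta^w_{L_s}$ as follows. For each letter $0$ we stay at $z$ for $m_s$ steps, and for each letter $1$ we run through the chosen chain. For two different words there is an index at which one chain is at $z$ and the other is at $z'$.

\smallskip
\emph{Step 2: The map.}
For all $s$, all $w\in\{0,1\}^{b_s}$ and all $0\le t\le L_s\mu_s$, choose distinct teeth $v=v(s,w,t)$ with
\[
\gamma_v\cup U_v\subseteq B\big(\zeta^w_{\lfloor t/\mu_s\rfloor},1/s\big).
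\]
We call $s$ the \emph{stage} of the tooth, and we discard all teeth not chosen.

For $t<L_s\mu_s$ put $v'=v(s,w,t+1)$. Let $\Gamma_v$ run from $a_v$ to $a_{v'}$ inside $X'$, and then along $\gamma_{v'}$ to $e_{v'}$. For $t=L_s\mu_s$, let $\Gamma_v$ be constant. We have $d(a_v,a_{v'})<3/s$, and $X'$ is uniformly locally arcwise connected. So the diameters of these paths can be made to tend to $0$ as $s\to\infty$. Define $f$ by \eqref{e:comb}.

\smallskip
\emph{Step 3: Lower bound.}
We have $f^t(e_{v(s,w,0)})=e_{v(s,w,t)}$ for $t\le L_s\mu_s$. So for large $s$, the $2^{b_s}\ge\mu_s^\alpha$ points $e_{v(s,w,0)}$ are $(L_s\mu_s+1,\frac12d(z,z'))$-separated. Since $\log(L_s\mu_s+1)/\log\mu_s\to1$, we get $\hpol(f)\ge\alpha$.

\smallskip
\emph{Step 4: Upper bound.}
A point $x\in U_{v(s,w,t_0)}$ passes through consecutive sets $U_{v(s,w,t)}$ up to some last index $t=t_1$. It then moves to a point of the path $\Gamma_{v(s,w,t_1)}$ that lies in none of the sets $U_v$. From there it goes to the $r$-image of that point, which is fixed. Since $r$ is uniformly continuous and fixes $X'$, there are numbers $\eta_s\to0$ such that, for all such $x$ and all $j\ge0$,
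\begin{equation}\label{e:drift}
d\big(f^j(x),\zeta^w_{i(j)}\big)\le\eta_s,\qquad
i(j)=\min\Big(\Big\lfloor\frac{t_0}{\mu_s}\Big\rfloor+\Big\lfloor\frac j{\mu_s}\Big\rfloor,\ \Big\lfloor\frac{t_1}{\mu_s}\Big\rfloor\Big).
\end{equation}
Here we used that $i(j)$ differs from $\lfloor\min(t_0+j,t_1)/\mu_s\rfloor$ by at most $1$.

Fix $\eps>0$, and choose $s_0$ with $\eta_s\le\eps$ for $s\ge s_0$. We cover $X$ by sets of $d_n$-diameter at most $4\eps$.
\begin{itemize}
\item Points in no $U_v$, and points in some $U_v$ of stage $s<s_0$, reach a fixed point in bounded time. They need $O(1)$ sets.
\item If $s\ge s_0$ and $\mu_s\ge n$, then $i(j)$ is constant for $j<n$. So the segment stays $\eps$-close to a single point. All these stages together need $O(1)$ sets.
\item If $s\ge s_0$ and $\mu_s<n$, then \eqref{e:drift} determines the segment up to $\eps$ from $w$, $\lfloor t_0/\mu_s\rfloor$ and $\lfloor t_1/\mu_s\rfloor$. Such a stage needs at most $2^{b_s}(L_s+1)^2=O(n^\alpha\log^4n)$ sets. There are at most $\log_2n$ such stages.
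\end{itemize}
Thus $\sep(n,4\eps,f)=O(n^\alpha\log^5n)$, and $\hpol(f)\le\alpha$.
\end{proof}

\subsection{A gap on completely regular continua}

It remains to exclude the interval $(0,1)$. We first describe maps all of whose points are recurrent. For graphs and dendrites, such maps were studied by Mai \cite{Mai} and Naghmouchi \cite{Nag}.

\begin{lem}\label{L:recurrent}
Let $f$ be a map of a continuum $Y$ such that $\htop(f)=0$ and every point is recurrent. Let $I$ be a free interval of $Y$. Then either $Y$ is a circle and $f$ is conjugate to an irrational rotation, or every arc in $I$ is fixed pointwise by an iterate of $f$.
\end{lem}

\begin{proof}
Recurrence has three consequences, for $f$ and for each iterate $g$. Eventually periodic points are periodic. If $M$ is closed and $g$-invariant, then $Y\setminus M$ is $g$-invariant. If, moreover, a component of $Y\setminus M$ is open, then some iterate of $g$ maps it into itself.

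First let $a<b$ be periodic points of $I$. We claim that an iterate fixes $[a,b]$ pointwise. The interval $(a,b)$ is an open component of $Y\setminus\{a,b\}$. So some iterate $g$ fixes $a$ and $b$ and maps $[a,b]$ into itself. Suppose that $(a',b')$ is a component of $[a,b]\setminus\Fix(g)$. Its image is connected, contains no fixed point, and has $a'$ and $b'$ in its closure. So $(a',b')$ is $g$-invariant. But $g(x)-x$ has constant sign on it, which contradicts recurrence. This proves the claim.

It remains to consider a non-periodic point $x\in I$. The set $M=\omega(x)$ contains $x$, the map $f|_M$ is transitive, and $M\cap I$ is infinite.

Suppose that $M\cap I$ contains no arc. Then $I$ contains infinitely many components $(a,b)$ of $Y\setminus M$ with $a,b\in M\cap I$. Each of them is mapped into itself by an iterate, which then maps $\{a,b\}=M\cap[a,b]$ into itself. So these endpoints are periodic. Choose three of them, $a<a'<a''$. By the claim, $(a,a'')$ consists of periodic points. The trajectory of $x$ enters this neighbourhood of $a'\in M$. So $x$ is periodic, a contradiction.

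Hence $M$ contains an open subinterval $I'$ of $I$. By Theorem~\ref{T:DSS}, $M$ is a finite union of circles and $f|_M$ is minimal. The set $M\cap\overline{Y\setminus M}$ is closed and invariant and misses $I'$, so it is empty. Since $Y$ is connected, $M=Y$. Thus $Y$ is a single circle, and $f$ is conjugate to an irrational rotation.
\end{proof}

\begin{prop}\label{P:gap}
Let $f$ be a map of a completely regular Peano continuum $X$. If $\hpol(f)<1$, then $\hpol(f)=0$.
\end{prop}

\begin{proof}
The continuum $Y=\bigcap_nf^n(X)$ satisfies $f(Y)=Y$. By Theorem~\ref{T:RRS}(a), all its points are recurrent. Every neighbourhood of $Y$ contains $f^n(X)$ for all large $n$. If $Y$ is a point, it follows that $\hpol(f)=0$. So let $Y$ be nondegenerate.

Suppose first that $Y$ is a circle and $f|_Y$ is conjugate to an irrational rotation. Since $Y$ has nonempty interior, each of its points has an iterate in that interior. So some iterate maps a neighbourhood of $Y$ into $Y$, and a further iterate maps $X$ into $Y$. Hence $\hpol(f)=\hpol(f|_Y)=0$. From now on we exclude this case, and we fix $\eps>0$.

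\smallskip
\emph{Step 1: Cutting $Y$ into small pieces.}
Every nondegenerate subcontinuum of $X$ has nonempty interior, so it contains an arc. That arc has nonempty interior too, so it contains a free interval of $X$. By separability there are open arcs $J_1,J_2,\dots$ such that each $\overline{J_i}$ is an arc in a free interval of $X$ contained in $Y$, and every nondegenerate subcontinuum of $Y$ contains some $J_i$.

For some $k\ge1$, all components of $Y\setminus(J_1\cup\dots\cup J_k)$ have diameter less than $\eps$. Otherwise a Hausdorff limit of large components would be a nondegenerate continuum missing every $J_i$. Put $O=J_1\cup\dots\cup J_k$. This set is open in $X$ and has finite boundary. Each component of $Y\setminus O$ meets $\partial O$, so there are finitely many components $Y_1,\dots,Y_s$.

By Lemma~\ref{L:recurrent}, some iterate $g=f^m$ fixes $\overline O$ pointwise. By recurrence, no point of $Y\setminus O$ is mapped by $g$ into $O$. Since $Y_i$ is connected and contains a fixed point of $g$, we get $g(Y_i)\subseteq Y_i$.

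\smallskip
\emph{Step 2: Trajectories near $Y$.}
Choose pairwise disjoint open sets $V_i\supseteq Y_i$ of diameter less than $\eps$. Choose open sets $V_i'$ with $Y_i\subseteq V_i'\subseteq V_i$ and $g(V_i')\subseteq V_i$. There is $N$ such that the invariant set $X_N=f^N(X)$ lies in $O\cup\bigcup_iV_i'$.

If $x\in X_N\cap V_i'$, then $g(x)$ lies in $X_N\cap V_i'$ or is a fixed point in $O\cap V_i$. So the $g$-trajectory of $x$ stays in $V_i$. Points of $O$ are fixed. It follows that
\[
d(g^n(x),x)<\eps\quad\text{for all }x\in X_N\text{ and }n\ge0.
\]
Therefore two $f$-trajectories that are $\eps$-close during their first $N+m$ steps remain $3\eps$-close forever. So $\sep(n,3\eps,f)$ is bounded in $n$. As $\eps$ was arbitrary, $\hpol(f)=0$.
\end{proof}

\subsection{Consequences}

The Gehman dendrite used in \cite{RRS} is completely regular, so its maps realize exactly the values in $\{0\}\cup[1,\infty]$. A dendrite whose branch points are dense in some arc, such as the universal dendrite, is not completely regular. Its maps realize every value in $[0,\infty]$. This answers (Q3).

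We can also say exactly how far the two conclusions of the interval theorem extend.

\begin{cor}
Let $X$ be a nondegenerate Peano continuum.
\begin{enumerate}[(a)]
\item Every map of $X$ has integer or infinite polynomial entropy if and only if $X$ is a graph.
\item The polynomial entropy of every map of $X$ equals the supremum of the orders of the one-way horseshoes of its iterates if and only if $X$ is a tree.
\end{enumerate}
\end{cor}

\begin{proof}
Part (a) is contained in Theorem~\ref{T:spec}. The formula in (b) holds on trees by Theorem~\ref{T:graph}, and by (a) it fails when $X$ is not a graph. A graph containing a circle admits a retraction $r$ onto that circle. If $f$ is the map of Example~\ref{E:circle}, then $\hpol(f\circ r)\ge2$. Every one-way horseshoe of an iterate of $f\circ r$ lies in the circle, so its order is at most $1$.
\end{proof}

The maps in Propositions~\ref{P:above} and~\ref{P:all} are not injective, and they need not be surjective. The next problem therefore remains open.

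\begin{Q}
Which values of polynomial entropy are attained by the surjective maps of a given Peano continuum?
\end{Q}

\end{document}
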